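\documentclass[12pt]{article}
\usepackage[english]{babel}
\usepackage{amsmath,amsthm,amsfonts,amssymb,titlesec}
\usepackage[margin=0.9in]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{rem}[thm]{Remark}
\theoremstyle{definition}
\newtheorem*{mainthm}{Main Theorem}

\titleformat*{\section}{\normalsize \bfseries \filcenter}
\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}

\begin{document}

\title{\normalsize \textbf{Flexibility of exponents for expanding circle maps via rotations}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle
\thispagestyle{empty}

\begin{abstract}
Erchenko proved that whenever $0<a<\log 2<b$, some smooth expanding circle map of degree $2$ has Lyapunov exponent $a$ for its absolutely continuous invariant measure and $b$ for its measure of maximal entropy. We give a short elementary proof. We write down one smooth map that preserves the Lebesgue measure and compose it with rotations. The first exponent stays equal to $a$, while the second passes through $b$ by the intermediate value theorem.
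\end{abstract}

\section{Introduction}

Let $S^1=\R/\Z$, and let $g:S^1\to S^1$ be a smooth ($C^\infty$) map of degree $2$ which is expanding, that is, $g'>1$ everywhere. The Lyapunov exponent of an ergodic $g$-invariant probability measure $\mu$ is $\int\log g'\,d\mu$. Two such measures are distinguished. The map $g$ has exactly one invariant probability measure that is absolutely continuous with respect to the Lebesgue measure \cite{KS69}, and we write $\lambda_{abs}(g)$ for its exponent. Also, $g$ is topologically conjugate to the $\times2$-map, whose only measure of maximal entropy is the Lebesgue measure \cite{KH95}. The conjugacy carries this measure to the unique measure of maximal entropy of $g$, and we write $\lambda_{max}(g)$ for the exponent of the latter.

The entropy formula and the Ruelle inequality give
\[
0<\lambda_{abs}(g)\leqslant\log 2\leqslant\lambda_{max}(g),
\]
and if one of the two exponents equals $\log 2$, then so does the other (see the introduction of \cite{E17}). A.~Erchenko showed that there are no further constraints. The purpose of this note is to give a simpler proof of her theorem.

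\begin{mainthm}[Erchenko \cite{E17}]
Let $0<a<\log 2<b$. Then $(\lambda_{abs}(g),\lambda_{max}(g))=(a,b)$ for some smooth expanding map $g:S^1\to S^1$ of degree $2$.
\end{mainthm}

\begin{rem}
The proof shows more: for a fixed $a$, all values of $b$ in a given compact subinterval of $(\log 2,\infty)$ are attained by composing a single map with rotations. It also works in every degree $d\geqslant2$; see Remark~\ref{rem_degree}.
\end{rem}

The theorem belongs to A.~Katok's flexibility program; see \cite{EK,BKRH,E19} for related results on geodesic flows and Anosov diffeomorphisms. The proof in \cite{E17} computes the invariant densities and both exponents for a four-parameter family of piecewise linear maps. It then smooths these maps, controls the densities through a compactness theorem of G\'ora and Boyarsky \cite{GB89}, and ends with a winding number argument. Recently, Carlon, Gal-On, Lu, Novick, Thielen and Dilsavor \cite{C26} obtained an extension to weighted exponents, which contains the Main Theorem as a special case. Their approach also involves a smoothing operation and a continuity theorem for invariant densities. In the proof below, the maps are smooth from the start, the invariant density is always $1$, and only one parameter has to be adjusted by continuity. The only ergodic theory we use is contained in the first paragraph above.

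Several ingredients come from earlier work. The two mechanisms that move the exponents are those of \cite{E17}: an arc next to the fixed point with slope close to $1$ lowers $\lambda_{abs}$ at little cost in $\lambda_{max}$, and a very steep arc raises $\lambda_{max}$. Describing Lebesgue-preserving maps by their inverse branches is standard; see, for example, \cite{BO23}. Obtaining the conjugacy from the contraction principle is classical \cite{S69,KH95}. Families formed by composing an expanding map with rotations were studied in \cite{PRS06,LSS08}, in connection with the entropy of the absolutely continuous measure. Our observation is that, for a suitable Lebesgue-preserving map, a rotation switches from the first mechanism to the second without changing $\lambda_{abs}$.

The proof occupies Section~\ref{proof_thm}. We construct the family of maps in Theorem~\ref{thm_rotations} and then apply the intermediate value theorem to it.

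\section{Proof of the Main Theorem}\label{proof_thm}

For a map $g:S^1\to S^1$ and $t\in\R$, let $g_t(x)=g(x)+t \pmod 1$. We write $|I|$ for the length of an interval $I\subset\R$. When $|I|\leqslant1$, we use the same letter for its projection to $S^1$.

\begin{thm}\label{thm_rotations}
Let $0<a<\log2$. There is a constant $C=C(a)>0$ such that for every sufficiently small $\eps>0$ some smooth expanding map $g$ of degree $2$ has the following properties.
\begin{enumerate}
\item For every $t$, the map $g_t$ preserves the Lebesgue measure and $\lambda_{abs}(g_t)=a$.
\item The function $t\mapsto\lambda_{max}(g_t)$ is continuous.
\item $\lambda_{max}(g_0)\leqslant\log2+C\eps\log(1/\eps)$.
\item $\lambda_{max}(g_\tau)\geqslant C^{-1}\log(1/\eps)$ for some $\tau\in\R$.
\end{enumerate}
\end{thm}

\begin{proof}
For $0<\eps<\frac14$, choose a smooth function $q:\R\to[\frac12,1-\eps]$ that equals $\frac12$ outside $(0,1)$ and equals $1-\eps$ on $[\eps,1-\eps]$. Let $H(u)=-u\log u-(1-u)\log(1-u)$. Then
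\[
0<\eta:=\int_0^1H(q(x))\,dx\leqslant H(\eps)+2\eps\log 2,
\]
so $\eta\leqslant a/2$ for all sufficiently small $\eps$. For such $\eps$, put
\[
\ell=\frac{\log2-a}{\log2-\eta},\qquad\text{so that}\qquad
0<\ell_0:=1-\frac a{\log2}\leqslant\ell\leqslant1-\frac a2 .
\]
Define $p:\R\to[\eps,1-\eps]$ by
\[
p(x)=q(x/\ell)\quad\text{for }x\in[0,1),\qquad p(x+1)=1-p(x)\quad\text{for }x\in\R.
\]
The function $p$ is smooth, since it agrees with $q(x/\ell)$ on all of $(\ell-1,1)$. It equals $\frac12$ outside $J+\Z$, where $J=[0,\ell]$. Let
\[
P(x)=\int_0^xp(y)\,dy,\qquad G=P^{-1}.
\]
Then $P(x+2)=P(x)+1$, so $G(x+1)=G(x)+2$. Moreover, $1<G'=1/(p\circ G)\leqslant1/\eps$. Hence $G$ is the lift of a smooth expanding map $g$ of degree $2$, and $G_t=G+t$ is a lift of $g_t$.

\medskip
\noindent\textit{Proof of (1).}
The two preimages of $y+t$ under $g_t$ are $P(y)$ and $P(y+1)$. The reciprocals of $g_t'$ at these points add up to $p(y)+p(y+1)=1$, so $g_t$ preserves the Lebesgue measure. Substituting $x=P(y)$, we get
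\[
\lambda_{abs}(g_t)=\int_0^1\log G'(x)\,dx=-\int_0^2p\log p\,dy=\int_0^1H(p)\,dy=\ell\eta+(1-\ell)\log2=a.
\]

\medskip
\noindent\textit{Proof of (2).}
The continuous nondecreasing functions $\psi:\R\to\R$ with $\psi(x+1)=\psi(x)+1$ form a complete metric space under the uniform distance. The operator sending $\psi$ to $x\mapsto P(\psi(2x)-t)$ maps this space to itself and contracts distances by the factor $1-\eps$. Its fixed point $\psi_t$ satisfies
\[
G_t(\psi_t(x))=\psi_t(2x),\qquad \|\psi_t-\psi_s\|_\infty\leqslant(1-\eps)\bigl(\|\psi_t-\psi_s\|_\infty+|t-s|\bigr).
\]
If $\psi_t$ were constant on a nondegenerate interval, then by the first relation it would be constant on arbitrarily long intervals, which is impossible. So $\psi_t$ projects to a conjugacy from the $\times2$-map to $g_t$, and it carries the Lebesgue measure to the measure of maximal entropy $\mu_t$ of $g_t$. By the second relation, $\|\psi_t-\psi_s\|_\infty\leqslant|t-s|/\eps$. Therefore $\lambda_{max}(g_t)=\int_0^1\log G'(\psi_t(x))\,dx$ is continuous in $t$.

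We record one consequence of the conjugacy. If $|I|\leqslant1$, then $2^n\mu_t(I)=|\psi_t^{-1}(G_t^n(I))|$. Since $\psi_t^{-1}$ sends intervals of length $1$ to intervals of length $1$, it follows that
\begin{equation}\label{count}
\mu_t(I)\leqslant2^{-n}\ \text{ if }\ |G_t^n(I)|\leqslant1,\qquad\quad
\mu_t(I)\geqslant2^{-n}\ \text{ if }\ |G_t^n(I)|\geqslant1.
\end{equation}

\medskip
\noindent\textit{Proof of (3).}
We have $g'=2$ outside $g^{-1}(J)$ and $g'\leqslant1/\eps$ everywhere. As $\mu_0$ is $g$-invariant,
\[
\lambda_{max}(g_0)\leqslant\log2+\mu_0(J)\log(1/\eps).
\]
To bound $\mu_0(J)$, note that $P(x)=(x+c)/2$ on $[\ell,1]$, where $c=2P(\ell)-\ell$, and that
\[
0<\ell-c=2\ell\int_0^1(1-q(x))\,dx\leqslant4\eps.
\]
Let $n\geqslant0$ be the largest integer with $c+2^{-n}(1-c)\geqslant\ell$. By induction, $P^k(1)=c+2^{-k}(1-c)$ for $0\leqslant k\leqslant n$. Thus $P^n(1)\geqslant\ell$, and since $P(0)=0$, we have $G^n(J)\subset[0,1]$. By \eqref{count} and the maximality of $n$,
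\[
\mu_0(J)\leqslant2^{-n}<\frac{2(\ell-c)}{1-c}\leqslant\frac{8\eps}{1-\ell}\leqslant\frac{16\eps}a .
\]
This proves (3) for any $C\geqslant16/a$.

\medskip
\noindent\textit{Proof of (4).}
We have $p=\eps$ on $L=[1+\eps\ell,\,1+(1-\eps)\ell]$, so $G'=1/\eps$ on $K=P(L)$. Choose $\tau$ so that $G_\tau$ fixes the left endpoint of $K$. Then all the intervals $G_\tau^n(K)$, $n\geqslant0$, contain $K$. Since $G'>1$, every interval $I\supset K$ satisfies
\[
|G_\tau(I)|-|I|=\int_I(G'-1)\,dx\geqslant\int_K(G'-1)\,dx=(1-\eps)(1-2\eps)\ell\geqslant\frac{\ell_0}3 .
\]
Hence $|G_\tau^N(K)|\geqslant1$ for $N=\lceil3/\ell_0\rceil$, a number that depends only on $a$. By \eqref{count} and the positivity of $\log G'$,
\[
\lambda_{max}(g_\tau)\geqslant\mu_\tau(K)\log(1/\eps)\geqslant2^{-N}\log(1/\eps).
\]
So the theorem holds with $C=\max\{16/a,\,2^N\}$.
\end{proof}

\begin{proof}[Proof of the Main Theorem]
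Apply Theorem~\ref{thm_rotations} with $\eps$ so small that
\[
\log2+C\eps\log(1/\eps)<b<C^{-1}\log(1/\eps).
\]
By (2), (3), (4) and the intermediate value theorem, $\lambda_{max}(g_t)=b$ for some $t$. By (1), $\lambda_{abs}(g_t)=a$.
\end{proof}

\begin{rem}\label{rem_degree}
For degree $d\geqslant2$ and $0<a<\log d<b$, replace $\log2$ by $\log d$ and the $\times2$-map by the $\times d$-map. Let $q$ take values in $[\frac1d,1-\eps]$ and equal $\frac1d$ outside $(0,1)$. Extend $p$ from $[0,1)$ with period $d$ by setting $p(x+j)=\frac{1-p(x)}{d-1}$ for $x\in[0,1)$ and $1\leqslant j\leqslant d-1$, and use $H(u)=-u\log u-(1-u)\log\frac{1-u}{d-1}$. Then (1) and (2) follow as before, and \eqref{count} holds with $d^{-n}$ in place of $2^{-n}$. In (3), we have $P(x)=c+(x-c)/d$ on $[\ell,1]$ with $0<\ell-c\leqslant6\eps$, which gives $\mu_0(J)\leqslant6d\eps/(1-\ell)=O(\eps)$. In (4), we get $\mu_\tau(K)\geqslant d^{-N}$. The maximal slope, attained on $K$, is now $(d-1)/\eps$, so again $\lambda_{max}(g_0)<b<\lambda_{max}(g_\tau)$ for small $\eps$.
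\end{rem}

\end{document}
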